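\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{font=\normalfont}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{clm}{Claim}[thm]

\numberwithin{equation}{section}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\calV}{\mathcal V}
\newcommand{\calF}{\mathcal F}
\newcommand{\calD}{\mathcal D}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\HSP}{\mathsf{HSP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opm}{\mathsf m}
\newcommand{\opc}{\mathsf c}
\newcommand{\opd}{\mathsf d}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Cg}{Cg}

\begin{document}

\title{The RS conjecture for nilpotent and solvable algebras}
\author{Claude}
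\date{Autonomous unpublished manuscript}

\begin{abstract}
The RS conjecture says that a finitely generated, residually small variety has
a finite bound on the sizes of its subdirectly irreducible members. McKenzie
refuted it using algebras with a semilattice operation. We prove that the
conjecture is true for all finite nilpotent algebras, extending the known
abelian, E-minimal and strongly nilpotent cases. In finite signatures the
varieties in question are also finitely based. We then show that the conjecture
is false for solvable algebras, and hence for varieties omitting type $\tup 5$,
by giving a six-element strongly solvable counterexample.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

One of the problems that shaped the structure theory of finite algebras is the
\emph{RS conjecture}: if a finite algebra generates a residually small variety,
then the subdirectly irreducible members of that variety have a finite bound on
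their sizes. Freese and McKenzie \cite{fm} proved this for congruence modular
varieties, and Hobby and McKenzie \cite{tct} for varieties omitting types
$\tup 1$ and $\tup 5$. Kearnes \cite{card} obtained further bounds under
restrictions on the type labeling. McKenzie \cite{mckenzie} then showed that
the conjecture is false in general. His counterexamples are built on a
semilattice operation, and their varieties admit type $\tup 5$. They leave open
what happens when type $\tup 5$ is absent, and in particular what happens for
solvable and nilpotent algebras.

Several special cases are known. Locally finite abelian varieties are
Hamiltonian, by Kiss and Valeriote \cite{kv}, so the conjecture holds for them
by a theorem of Baldwin and Berman \cite{bb}. The residually small ones were
described by Kearnes, Kiss and Valeriote \cite{kkv}. The work closest to ours
is that of Kearnes and Kiss \cite{kk}. They proved that a residually small
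variety generated by a finite nilpotent algebra is \emph{weakly abelian}. They
also obtained a finite residual bound when the generator is E-minimal or
strongly nilpotent.

In this paper we settle both the nilpotent and the solvable case. We prove that
\emph{the RS conjecture holds for every finite nilpotent algebra}
(Corollary~\ref{cor:main}). If the signature is finite, then a residually small
variety generated by such an algebra is also finitely based, which verifies
Park's conjecture \cite{park} for nilpotent algebras. Residual smallness cannot
be dropped from this last statement, even for abelian algebras \cite{kw}. In
the other direction, we prove that \emph{the RS conjecture fails for a
six-element strongly solvable algebra of finite signature}
(Theorem~\ref{thm:example}). Its variety has type set $\{\tup 1\}$.

Section~\ref{sec:defs} fixes terminology. In Section~\ref{sec:wa} we recall the
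theorem of Kearnes and Kiss, and show that the variables of a term of a finite
weakly abelian algebra fall into boundedly many symmetry classes.
Section~\ref{sec:flows} contains the main step: under residual smallness, the
variables in a large class act on the value of the term through an abelian
group action that needs no parameters. We deduce the finite residual bound and
the finite basis theorem in Section~\ref{sec:bound}. The counterexample is in
Section~\ref{sec:example}, which can be read independently.

\section{Definitions and background} \label{sec:defs}

For general universal algebra we refer to \cite{bs}, and for tame congruence
theory to \cite{tct}. We abbreviate ``subdirectly irreducible'' to SI. A variety
is \emph{residually small} if some cardinal bounds the sizes of its SI members.
It has a \emph{finite residual bound} if some integer does. Signatures may be
infinite unless we say otherwise. Maps are composed from right to left, and the
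\emph{rank} of a map is the size of its range. A unary map $e$ is
\emph{idempotent} if $ee=e$.

Two unary polynomials are \emph{twins} if they have the form $t(y,\tup a)$ and
$t(y,\tup b)$ for one term $t$. Note that if $f,f'$ are twins and $g,g'$ are
twins, then so are $fg$ and $f'g'$.

\begin{df} \label{df:nilp}
Let $\alg A$ be an algebra.
\begin{enumerate}
\item $\alg A$ is \emph{nilpotent} if it has congruences
$0=\alpha_0\leq\dots\leq\alpha_r=1$ satisfying $C(1,\alpha_i;\alpha_{i-1})$ for
all $i\geq1$. That is, for every term $t$, all tuples $\tup a,\tup b$, and all
$\alpha_i$-related tuples $\tup u,\tup v$,
\[
t(\tup u,\tup a)\equiv t(\tup v,\tup a) \implies
t(\tup u,\tup b)\equiv t(\tup v,\tup b) \pmod{\alpha_{i-1}}.
\]
\item $\alg A$ satisfies the \emph{twin condition} if, whenever $g$ is a twin of
an idempotent unary polynomial $e$, the map $eg$ permutes $e(A)$.
\item $\alg A$ is \emph{weakly abelian} if, for every term $t$ and all tuples
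$\tup a,\tup b,\tup c,\tup d$, whenever three of
\[
t(\tup a,\tup c),\quad t(\tup a,\tup d),\quad t(\tup b,\tup c),\quad
t(\tup b,\tup d)
\]
are equal, all four are equal. A variety is weakly abelian if all its members
are.
\end{enumerate}
\end{df}

Our notion of nilpotence is usually called \emph{left} nilpotence. Finite right
nilpotent algebras are left nilpotent \cite{order}, so our results cover them
too. Conditions like (2) go back to \cite{ham}. Condition (3) clearly passes from
terms to polynomials.

\begin{lm} \label{lm:twin}
Every finite nilpotent algebra satisfies the twin condition. If a finite algebra
$\alg A$ satisfies the twin condition, then so does every member of
$\HSP(\alg A)$.
\end{lm}

\begin{proof}
Let $\alg A$ be finite and nilpotent, let $g$ be a twin of the idempotent $e$, and
let $u\neq v$ in $e(A)$. Take the least $i$ with $(u,v)\in\alpha_i$. Since $eg$
and $ee=e$ are twins, $eg(u)=eg(v)$ would give $(u,v)\in\alpha_{i-1}$. Hence $eg$
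permutes $e(A)$.

For the second statement, let $t$ be a term, write $t_{\tup a}$ for
$t(-,\tup a)$, and put $j=|A|!$. In $\alg A$ the map $t_{\tup a}^j$ is idempotent
and has $t_{\tup a}^{j-1}t_{\tup b}$ as a twin. Hence
$(t_{\tup a}^{2j-1}t_{\tup b})^jt_{\tup a}^j=t_{\tup a}^j$. This is an identity,
so it holds throughout $\HSP(\alg A)$. When $t_{\tup a}=e$ is idempotent and
$t_{\tup b}=g$, it reads $(eg)^je=e$.
\end{proof}

We use residual smallness only through the following standard observation.

\begin{lm}[cf.\ \cite{taylor}] \label{lm:rs}
Let $\calV$ be a variety and $\kappa$ an infinite cardinal greater than the size
of each SI member of $\calV$. Suppose $\alg C\in\calV$, $\theta$ is a congruence
of $\alg C$, and $\tup x_i$ $(i<\kappa)$ are tuples over $C$ of the same finite
length. If $(u,v)\in\theta\vee\Cg(\tup x_i,\tup x_j)$ for all $i\neq j$, then
$(u,v)\in\theta$.
\end{lm}

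\begin{proof}
Otherwise some SI quotient of $\alg C/\theta$ separates $u$ from $v$. This
quotient identifies two of the $\tup x_i$, a contradiction.
\end{proof}

\begin{prp}[{\cite[Chapters 2, 4 and 5]{tct}}] \label{prp:tct}
Let $\mu$ be a minimal congruence of a finite algebra $\alg S$. There are an
idempotent unary polynomial $e$ with range $U$, and a set $N$ which is the
intersection of $U$ with a $\mu$-class, such that:
\begin{enumerate}
\item Any two distinct $\mu$-related elements are sent to distinct elements of
$N$ by some unary polynomial.
\item Each unary polynomial with range in $U$ permutes $U$ or is constant on $N$.
\item The algebra induced on $N$ by the polynomials preserving $N$ is simple. It
is essentially unary (type $\tup 1$), or is polynomially equivalent to a vector
space (type $\tup 2$), or has two elements and a semilattice operation (types
$\tup 3,\tup 4,\tup 5$).
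\end{enumerate}
\end{prp}

\section{Weakly abelian algebras} \label{sec:wa}

The first result of this section is due to Kearnes and Kiss. We include a proof
of the form that we need.

\begin{thm}[cf.\ \cite{kk}] \label{thm:kk}
If $\alg A$ is finite and satisfies the twin condition, and $\HSP(\alg A)$ is
residually small, then $\HSP(\alg A)$ is weakly abelian.
\end{thm}

\begin{proof}
Suppose not. By local finiteness there is a failure in a finite algebra. Factor
by a maximal congruence separating the two values involved, and apply
Proposition~\ref{prp:tct} to the monolith. We obtain a finite algebra $\alg S$ in
the variety, data $e,U,N$, distinct $0,1\in N$, and a polynomial $p$ with
\begin{equation} \label{eq:fail}
p(\tup a,\tup c)=p(\tup a,\tup d)=p(\tup b,\tup c)=0,\qquad p(\tup b,\tup d)=1.
\end{equation}
Let $\kappa$ be as in Lemma~\ref{lm:rs}.

Suppose $g,g'$ are twins with ranges in $U$ and $g$ permutes $U$. Then $(ge)^j=e$
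for some $j\geq1$, so $(ge)^{j-1}g'e$ is a twin of $e$. By Lemma~\ref{lm:twin},
$g'$ permutes $U$. Thus:
\begin{itemize}
\item[$(\ast)$] Twins with ranges in $U$ either both permute $U$ or are both
constant on $N$.
\end{itemize}
This excludes types $\tup 3,\tup 4,\tup 5$.

Call a unary polynomial \emph{local} if it maps $S$ into $U$ and $N$ into $N$.
Let $G$ be the group of permutations of $N$ induced by local polynomials. Let $T$
consist of those induced by a local polynomial having a local twin which is the
identity on $N$. Then $T$ is a normal subgroup of $G$. If local twins induce
$g,g'\in G$, then $g'g^{-1}\in T$.

\begin{clm} \label{clm:translations}
$N$ embeds in an abelian group in such a way that $T$ acts by translations.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:translations}]
In type $\tup 2$, let $g\in T$. The map $x\mapsto x-g(x)$ is induced by a local
polynomial with a local twin that is constant on $N$. By $(\ast)$ it is constant,
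so $g$ is a translation.

Assume the type is $\tup 1$. If $T$ is trivial, use the free abelian group on
$N$. Otherwise $T$ is transitive, because its orbits form a congruence of the
induced algebra. It then suffices to show that $T$ is abelian.

Suppose that some commutator $\gamma$ of two elements of $T$ is not the identity.
Regarding the parameters of these two elements as variables, we get a polynomial
$q$ and tuples such that $q(-,\tup b',\tup d')$ induces $\gamma$, while
$q(-,\tup a',\tup c')$, $q(-,\tup a',\tup d')$ and $q(-,\tup b',\tup c')$ are the
identity on $N$.

Let $\alg C\leq\alg S^{N\times\kappa}$ be generated by the function
$y:(u,l)\mapsto u$ and all functions that do not depend on $u$. For
$\delta\in T^\kappa$ let $\delta y$ be the function $(u,l)\mapsto\delta_l(u)$. Let
$\gamma^{(i)}\in T^\kappa$ be $\gamma$ at $i$ and the identity elsewhere. Let
$(\tup x_i,\tup z_i)$ be $(\tup b',\tup d')$ when $l=i$ and $(\tup a',\tup c')$
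otherwise. Then $q(y,\tup x_i,\tup z_i)=\gamma^{(i)}y$, and
$q(y,\tup x_i,\tup z_j)=y$ for $i\neq j$. By Lemma~\ref{lm:rs}, a chain of
polynomial images of pairs $(\gamma^{(i)}y,\gamma^{(j)}y)$ joins $y$ to
$\gamma^{(0)}y$. Apply $e$ to this chain.

A polynomial $r$ used in the chain acts at the coordinate $(u,l)$ as
$s\mapsto r_l(s,u)$, where the $r_l$ are instances of one term and have ranges in
$U$. Suppose $r(\gamma^{(i)}y)=\delta y$. Then each $r_l$ maps $N^2$ onto $N$, and
so depends there on exactly one variable. By $(\ast)$ this is the same variable
for all $l$. Hence $r(\gamma^{(j)}y)$ is $\delta y$ or
$\delta(\gamma^{(i)})^{-1}\gamma^{(j)}y$. So each element of the chain has the
form $\delta y$, where the $\delta_l$ are powers of $\gamma$, almost all trivial,
whose product is the identity. But $\gamma^{(0)}y$ is not of this form.
\end{proof}

We may assume that $0$ is the zero of the abelian group. In $\alg S^\kappa$, let
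$\hat0$ be constantly $0$, and let $1^{(i)}$ be $1$ at $i$ and $0$ elsewhere. As
above, \eqref{eq:fail} and Lemma~\ref{lm:rs} give a chain from $\hat0$ to
$1^{(0)}$ consisting of pairs $(r(1^{(i)}),r(1^{(j)}))$, where the components
$r_l$ of $r$ are twins with ranges in $U$.

Suppose $r(1^{(i)})$ lies in $N^\kappa$ and has finite support. Then all $r_l$
are local. By $(\ast)$ and Claim~\ref{clm:translations},
$r_i(1)-r_i(0)=r_j(1)-r_j(0)$. So $r(1^{(j)})$ also lies in $N^\kappa$, has
finite support, and has the same sum of coordinates. As $\hat0$ and $1^{(0)}$
have different sums, this is a contradiction.
\end{proof}

For the rest of this section $\alg A$ is a finite weakly abelian algebra.

\begin{lm} \label{lm:period}
There is a multiple $m$ of $|A|!$ with the following property. Let
$f(\tup z_1,\dots,\tup z_m)$ be a polynomial of $\alg A$ and let $\tup a,\tup b$
be tuples. For $X\subseteq\{1,\dots,m\}$, let $f_X$ be the value of $f$ when
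$\tup z_i=\tup b$ for $i\in X$ and $\tup z_i=\tup a$ for $i\notin X$. If $f_X$
depends only on $|X|$, then $f(\tup a,\dots,\tup a)=f(\tup b,\dots,\tup b)$.
\end{lm}

\begin{proof}
There are arbitrarily large finite sets $D$ of positive integers in which the
difference of any two distinct members divides both. Indeed, if $D$ is one and
$L$ is the product of its members, then $\{L\}\cup(L+D)$ is another. Fix such a
set with $|A|+1$ members, and let $m$ be a common multiple of them and of $|A|!$.

Write $f_X=\phi(|X|)$. If $j+2d\leq m$, choose disjoint sets $X,Y,Z$ of sizes
$j,d,d$. Weak abelianness, applied to $f_X,f_{X\cup Y},f_{X\cup Z}$ and
$f_{X\cup Y\cup Z}$, gives
\[
\phi(j)=\phi(j+d)\iff\phi(j+d)=\phi(j+2d).
\]
Some $j<j+d$ in $D$ have $\phi(j)=\phi(j+d)$. Since $d$ divides $j$ and $m$, we
get $\phi(0)=\phi(m)$.
\end{proof}

We fix this $m$ from now on. Since $|A|!$ divides $m$, the $m$-th power of any
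map $A\to A$ is idempotent. Let $\mathbb Z_m[A]$ be the free $\mathbb Z_m$-module
with basis $\{[a]:a\in A\}$.

Call two variables of a term \emph{interchangeable} if transposing them does not
change the term operation of $\alg A$. This is an equivalence relation, and we
call its classes \emph{symmetry classes}.

\begin{cor} \label{cor:period}
\leavevmode
\begin{enumerate}
\item If $g$ is a twin of an idempotent unary polynomial $e$ of $\alg A$, then
$(eg)^me=e$. In particular, the rank of $g$ is at least that of $e$.
\item If the variables $x_i$ $(i\in J)$ of a term are pairwise interchangeable,
then the term operation depends on them only through
$\sum_{i\in J}[x_i]\in\mathbb Z_m[A]$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Write $e=t_{\tup a}$ and $g=t_{\tup b}$, and apply Lemma~\ref{lm:period} to
$et_{\tup z_1}\cdots et_{\tup z_m}e(u)$ for each $u\in A$.

(2) By Lemma~\ref{lm:period}, any $m$ equal entries in positions from $J$ may be
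replaced by $m$ copies of another element. Such replacements and permutations
connect any two tuples with the same sum.
\end{proof}

\begin{lm} \label{lm:classes}
There is an integer $c$ such that every term has at most $c$ symmetry classes.
\end{lm}

\begin{proof}
Let $f$ be a term operation. Ramsey's theorem and Lemma~\ref{lm:period} give the
following, where ``large'' depends only on $r$ and $|A|$.
\begin{itemize}
\item[$(\dagger)$] If the tuple $\tup x$ is constant on a large set of positions
and $b\in A$, then this set has an $r$-element subset $J'$ such that
$f(\tup x)$ is unchanged when we write $b$ into any subset of $J'$ of size
divisible by $m$.
\end{itemize}
Indeed, choose $J'$ so that the result of writing $b$ into $X\subseteq J'$
depends only on $|X|$.

Suppose that $J$ is a sufficiently large set of pairwise non-interchangeable
positions. For $i<j$ in $J$, choose a tuple whose value changes when positions
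$i,j$ are transposed. By Ramsey's theorem we may assume that all these tuples
have the same value $u$, and the same pair $(a,b)$ in positions $(i,j)$.

It follows that \emph{every} tuple with value $u$ and with $(a,b)$ in positions
$i<j$ from $J$ changes its value under the transposition. For if one did not,
then that tuple, its transpose and the chosen tuple would all have value $u$. By
weak abelianness, so would the transpose of the chosen tuple.

Now take any tuple with value $u$. It is constant on a large subset of $J$. By
$(\dagger)$ there is a tuple with value $u$ which equals $a$ on a large subset of
$J$. By $(\dagger)$ again, this subset contains a set $J'$ of size $m+1$ such that
writing $b$ into any $m$ positions of $J'$ preserves the value $u$. Take $i<j$ in
$J'$. The tuples obtained from $J'\setminus\{i\}$ and $J'\setminus\{j\}$ contradict
the previous paragraph.
\end{proof}

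\section{Flows and actions} \label{sec:flows}

In this section and the next, $\alg A$ is finite and $\calV=\HSP(\alg A)$ is
weakly abelian and residually small. We keep $m$ and $c$ from
Section~\ref{sec:wa} and $\kappa$ from Lemma~\ref{lm:rs}.

Let $M\leq\mathbb Z_m[A]$ consist of the elements whose coefficients sum to zero.
For $\tup s,\tup t\in A^n$ put
\[
\langle\tup s,\tup t\rangle=\sum_{i=1}^n([s_i]-[t_i])\in M.
\]
If $n\geq m|A|$, then every element of $M$ has this form.

\begin{df}
\leavevmode
\begin{enumerate}
\item An \emph{$n$-flow} is a function $F:A^r\times M\to A$, with $r\geq1$, such
that $F(\tup x;\langle\tup s,\tup t\rangle)$ is a term operation in the variables
$\tup x\in A^r$ and $\tup s,\tup t\in A^n$.
\item An \emph{action} is a $1$-flow $H:A\times M\to A$ satisfying
\[
H(H(y;w);w')=H(y;w+w').
\]
We associate with it terms $h_H$ and $e_H$ defining the operations
$h_H(y,s,t)=H(y;[s]-[t])$ and $e_H(y)=H(y;0)$.
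\end{enumerate}
\end{df}

An $n$-flow is an $n'$-flow for all $n'\leq n$. An action is an $n$-flow for all
$n$, and there are only finitely many actions.

Flows arise from symmetry classes as follows. Suppose that the variables $s_i$
$(i\in J)$ of a term $t(\tup x,\tup s)$ are pairwise interchangeable, and
$|J|\geq mn$ where $n\geq m|A|$. By Corollary~\ref{cor:period}(2), the equation
\begin{equation} \label{eq:extract}
t(\tup x,\tup s)=F\Bigl(\tup x,z;\ \sum_{i\in J}([s_i]-[z])\Bigr)
\end{equation}
defines a function $F$. Here $z$ is a new variable or one of those in $\tup x$.
The function $F$ is an $n$-flow, because $[s]-[t]=([s]-[z])+(m-1)([t]-[z])$.

The next theorem says that the effect of $w$ on the value of a flow can be
computed from that value alone. It plays the role that the Hamiltonian property
\cite{kv} plays for abelian varieties.

\begin{thm} \label{thm:action}
There is an integer $n_0\geq m|A|$ such that, for every $n_0$-flow $\tau$, some
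action $H$ satisfies $\tau(\tup x;w)=H(\tau(\tup x;0);w)$ for all $\tup x$ and $w$.
\end{thm}

\begin{proof}
For a flow $F(y,\tup p;w)$, write $F_{\tup p,w}$ for the map
$y\mapsto F(y,\tup p;w)$. Given $n\geq 2m|A|$, call $F$ an \emph{$n$-cover} of
$\tau$ if it is an $n$-flow and
\begin{enumerate}[label=(C\arabic*)]
\item \label{C1} $F_{\tup p,w}F_{\tup p,0}=F_{\tup p,w}$ for all $\tup p,w$;
\item \label{C2} for each $\tup x$ there are $y,\tup p$ such that
$\tau(\tup x;w)=F_{\tup p,w}(y)$ for all $w$.
\end{enumerate}
The maps $F_{\tup p,w}$ are twins of one another, and each $F_{\tup p,0}$ is
idempotent. By \ref{C1} and Corollary~\ref{cor:period}(1) they all have the same
rank, which we call the rank of $F$. Setting $F(y,\tup x;w)=\tau(\tup x;w)$ gives
a cover of rank~$1$.

\begin{clm} \label{clm:grow}
Suppose $F$ is an $n$-cover of $\tau$ and the maps $F_{\tup p,w}$ do not all have
the same range. Let $\ell=\lfloor n/2\rfloor$ and $n'=\lfloor\ell/(cm)\rfloor$. If
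$n'\geq2m|A|$, then $\tau$ has an $n'$-cover of greater rank.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:grow}]
For $\alpha=(\tup p,\tup q,w,w')$ put $\pi=F_{\tup p,0}$ and
\begin{align*}
f_\alpha&=F_{\tup p,w},\\
f'_\alpha&=F_{\tup q,w'}(\pi F_{\tup q,w'})^{m-1}\pi F_{\tup p,w},\\
\rho_\alpha&=(\pi F_{\tup p,w})^{m-1}\pi.
\end{align*}
Corollary~\ref{cor:period}(1) gives $\pi f'_\alpha=\pi f_\alpha$. Together with
\ref{C1} it also gives
\begin{equation} \label{eq:basic}
f_\alpha\pi=f_\alpha,\qquad f'_\alpha\pi=f'_\alpha,\qquad
\rho_\alpha f_\alpha=\rho_\alpha f'_\alpha=\pi.
\end{equation}
Comparing ranks, we see that $f'_\alpha$ has the same range as $F_{\tup q,w'}$.
Call $\alpha$ \emph{diagonal} if $(\tup q,w')=(\tup p,w)$. In that case
$f'_\alpha=f_\alpha$. For $v\in M$ write $\alpha+v=(\tup p,\tup q,w+v,w'+v)$.

We first obtain identities from residual smallness. Work in the $\calV$-free
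algebra generated by $y,\tup p,\tup q$, by four $\ell$-tuples representing $w$
and $w'$, and by $\ell$-tuples $\tup x_i$ $(i<\kappa)$. Put
$v_{ij}=\langle\tup x_i,\tup x_j\rangle$. Since $2\ell\leq n$, the expressions
$f_{\alpha+v_{ij}}(y)$ and $f'_{\alpha+v_{ij}}(y)$ denote elements of this
algebra. Modulo $\Cg(\tup x_i,\tup x_j)$ they equal $f_\alpha(y)$ and
$f'_\alpha(y)$. By Lemma~\ref{lm:rs}, the pair $(f_\alpha(y),f'_\alpha(y))$ lies
in the congruence generated by the pairs
$(f_{\alpha+v_{ij}}(y),f'_{\alpha+v_{ij}}(y))$ with $i\neq j$.

Hence there are terms $g_0(y)=f_\alpha(y),\ g_1(y),\dots,g_L(y)=f'_\alpha(y)$ and
$r_1,\dots,r_L$ such that
\[
\{g_{k-1}(y),\,g_k(y)\}=
\{r_k(f_{\alpha+v_k}(y),y),\ r_k(f'_{\alpha+v_k}(y),y)\},
\]
where each $v_k$ is some $v_{ij}$ with $i\neq j$. We have suppressed the
generators other than $y$, which we now call \emph{parameters}. Put
$R_k(s)=r_k(s,\rho_{\alpha+v_k}(s))$. Substitute $\pi(y)$ for $y$ and use
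\eqref{eq:basic}. For every choice of the parameters in $A$ we get
\begin{equation} \label{eq:chain}
\{g_{k-1}\pi,\ g_k\pi\}=\{R_kf_{\alpha+v_k},\ R_kf'_{\alpha+v_k}\}
\end{equation}
as sets of maps $A\to A$. If $\alpha$ is diagonal, then these sets are all
singletons, and so
\begin{equation} \label{eq:diag}
R_kf_{\alpha+v_k}=f_\alpha\qquad\text{for all $k$.}
\end{equation}

Next we find an idempotent of large rank. By hypothesis we can choose the
parameters so that $f_\alpha$ and $f'_\alpha$ have different ranges. Choose all
$\tup x_i$ equal, so that every $v_k$ is $0$. Say that a map $P:A\to A$
\emph{separates} if $Pf_\alpha$ and $Pf'_\alpha$ have different ranges. The
identity separates. If $P$ separates, then $Pg_{k-1}\pi$ and $Pg_k\pi$ have
different ranges for some $k$, so $PR_k$ separates by \eqref{eq:chain}. Thus
there are arbitrarily long separating products of the $R_k$.

By Ramsey's theorem, a long enough product in a finite semigroup has a nonempty
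idempotent factor. So some separating product has the form $PEQ$, where
$E=R_{k_1}\cdots R_{k_d}$ is idempotent and $d\geq1$. The ranges of $EQf_\alpha$
and $EQf'_\alpha$ are distinct subsets of $E(A)$. If we change $\alpha$ to
$(\tup p,\tup p,0,0)$ throughout, then both maps become $\pi$ by
\eqref{eq:diag}. So both are twins of $\pi$, and their ranks are at least the rank
of $F$. Therefore $E$ has greater rank than $F$.

Finally we build the new cover from a twin of $E$. Let $z$ be a new variable and
$\tup s$ an $\ell$-tuple of new variables. Put $\tup z=(z,\dots,z)$ and
$w=\langle\tup s,\tup z\rangle$. In the product $R_{k_1}\cdots R_{k_d}$, assign
the parameters separately in each factor, as follows.
\begin{itemize}
\item In the leftmost factor take $\alpha=(\tup p,\tup p,w,w)$. If
$v_{k_1}=v_{ij}$, take $\tup x_i=\tup z$ and $\tup x_j=\tup s$, so that
$v_{k_1}=-w$.
\item In the other factors take $\tup q=\tup p$.
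\item Set all remaining parameters, other than $\tup p$, equal to $z$.
\end{itemize}
This defines a term $G(y,\tup p,z,\tup s)$, each of whose instances is a twin of
$E$. By \eqref{eq:diag}, the leftmost factor $R$ satisfies $R\pi=F_{\tup p,w}$
and each other factor $R$ satisfies $R\pi=\pi$. Hence $G\pi=F_{\tup p,w}$.

By Lemma~\ref{lm:classes}, at least $\ell/c$ of the variables $s_i$ are pairwise
interchangeable in $G$. Set the other $s_i$ equal to $z$. Then \eqref{eq:extract}
gives an $n'$-flow whose maps $G_w=G_{\tup p,z,w}$ are twins of $E$ and satisfy
$G_w\pi=F_{\tup p,w}$. In particular $G_0\pi=\pi$. Define
\[
F^*_{\tup p,z,w}=G_wG_0^{2m-1}.
\]
This $n'$-flow satisfies \ref{C1} because $G_0^m$ is idempotent. It satisfies
\ref{C2} because $F^*_{\tup p,z,w}\pi=F_{\tup p,w}$. Its maps are twins of
$E^{2m}=E$, so its rank is at least that of $E$.
\end{proof}

The rank can increase fewer than $|A|$ times. So if $n_0$ is large enough,
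independently of $\tau$, then $\tau$ has a $2m|A|$-cover $F$ whose maps all have
the same range $U$. By \ref{C1}, each $F_{\tup p,w}$ permutes $U$, and
$F_{\tup p,0}$ is the identity on $U$.

Fix $u\in U$ and $\tup q$, and consider
\[
F_{\tup p,w+v}\,F_{\tup p,w}^{m-1}\,F_{\tup q,v}^{m-1}(u)
\]
as a polynomial in two blocks of variables, one representing $(\tup p,w)$ and the
other $v$. Its value is $u$ if $v=0$, and also if $(\tup p,w)=(\tup q,0)$. By weak
abelianness its value is always $u$. Thus
\[
F_{\tup p,w+v}=F_{\tup q,v}F_{\tup p,w}\quad\text{on $U$.}
\]
Hence $T_w:=F_{\tup p,w}|_U$ does not depend on $\tup p$, and $T_{w+v}=T_vT_w$.

Put $H(y;w)=F(y,y,\dots,y;w)$. Then $H(y;w)=T_w(H(y;0))$ by \ref{C1}, and
$H(-;0)$ is a retraction onto $U$. So $H$ is an action. By \ref{C2},
$\tau(\tup x;w)=T_w(\tau(\tup x;0))=H(\tau(\tup x;0);w)$.
\end{proof}

\begin{df}
A variable $x_i$ of a term $t(\tup x)$ is \emph{translatable} if there is an
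action $H$ such that $\calV$ satisfies
\begin{equation} \label{eq:translatable}
t(x_1,\dots,x_{i-1},s,x_{i+1},\dots)\approx h_H(t(\tup x),s,x_i).
\end{equation}
\end{df}

Setting $s=x_i$ shows that in this case $t\approx e_H(t)$.

\begin{cor} \label{cor:translatable}
\leavevmode
\begin{enumerate}
\item There is an integer $k\geq1$ such that all but at most $k$ variables of any
term are translatable.
\item For each action $H$ and term $t(y,\tup x)$ there is an action $H'$ such that
$\calV$ satisfies
\[
t(h_H(y,a,b),\tup x)\approx h_{H'}(t(e_H(y),\tup x),a,b).
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) Suppose $x_i$ lies in a symmetry class of size at least $mn_0$. Apply
Theorem~\ref{thm:action} to the $n_0$-flow given by \eqref{eq:extract}. Replacing
$x_i$ by $s$ adds $[s]-[x_i]$ to the last argument of this flow, so $x_i$ is
translatable. By Lemma~\ref{lm:classes} we may take $k=cmn_0$.

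(2) Apply Theorem~\ref{thm:action} to the flow $t(H(y;w),\tup x)$.
\end{proof}

\section{Residual bounds and finite bases} \label{sec:bound}

We first consider what is left when all actions are made trivial. Let $\calV_0$
be the subvariety of $\calV$ defined by the identities
$h_H(y,s,t)\approx e_H(y)$. In $\calV_0$ no term depends on a translatable
variable. So every term depends on at most $k$ variables there.

The next lemma says that $\calV_0$ is \emph{rectangular}. For the connection
between rectangularity and bounded essential arity, see \cite{complexity,kk}.

\begin{lm} \label{lm:rect}
For every term $t$, the variety $\calV_0$ satisfies
\[
t(\tup a,\tup c)=t(\tup a',\tup c')\implies t(\tup a,\tup c')=t(\tup a,\tup c).
\]
\end{lm}

\begin{proof}
Call a term $g(\tup x,\tup y,\tup z)$, with its variables split into three
blocks, \emph{bad} if some member of $\calV_0$ has tuples with
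\begin{equation} \label{eq:bad}
g(\tup a,\tup c,\tup d)=g(\tup a',\tup c',\tup d)\neq g(\tup a,\tup c',\tup d).
\end{equation}
This notion is symmetric in the first two blocks. Suppose there is a bad term.
Among bad terms that depend in $\calV_0$ on all their variables, choose $g$ with
the most variables. Subject to this, let $\tup x$ and $\tup y$ have the least
total length. Neither $\tup x$ nor $\tup y$ is empty.

Work in the $\calV_0$-free algebra on $\tup x,\tup y,\tup x',\tup y',\tup z$. By
weak abelianness, the congruence generated by the two pairs
\[
(g(\tup x,\tup y,\tup z),\,g(\tup x',\tup y,\tup z)),\qquad
(g(\tup x,\tup y,\tup z),\,g(\tup x,\tup y',\tup z))
\]
relates $g(\tup x',\tup y',\tup z)$ to the different element
$g(\tup x,\tup y,\tup z)$. So there is a unary polynomial $r$ with
$r(s)=g(\tup x',\tup y',\tup z)\neq r(s')$, where $\{s,s'\}$ is one of the two
pairs. With new variables $\tup X,\tup Y$, form the term
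\[
T(\tup X,\tup Y,\tup x,\tup y,\tup x',\tup y',\tup z)=r(g(\tup X,\tup Y,\tup z)).
\]
Let $\sigma$ replace $(\tup X,\tup Y)$ by the variables appearing in $s$, namely
$(\tup x,\tup y)$, $(\tup x',\tup y)$ or $(\tup x,\tup y')$, and fix all other
variables. Then $\sigma$ turns $T$ into $g(\tup x',\tup y',\tup z)$. Hence $T$ is
bad, with first two blocks $\sigma^{-1}(\tup x')$ and $\sigma^{-1}(\tup y')$.

Each variable in $\tup x',\tup y',\tup z$ is the image under $\sigma$ of an
essential variable of $T$. By the choice of $g$, the map $\sigma$ is therefore a
bijection from the essential variables of $T$ onto the variables in
$\tup x',\tup y',\tup z$. Since $r(s)\neq r(s')$, some variable in $\tup X$ or
$\tup Y$ is essential. By symmetry assume that
$J=\{i:X_i\text{ is essential}\}$ is nonempty. Then $\sigma(\tup X)=\tup x'$, so
$\sigma(\tup Y)=\tup y$, and no variable in $\tup Y,\tup x,\tup y$ is essential.
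Thus $\calV_0$ satisfies
\[
r(g(\tup X,\tup Y,\tup z))\approx g(\tup X_J,\tup x'_{J^c},\tup y',\tup z),
\]
where the first block on the right uses $X_i$ for $i\in J$ and $x'_i$ for
$i\notin J$.

This identity and the equality in \eqref{eq:bad} give
$g(\tup a_J,\tup u,\tup v,\tup d)=g(\tup a'_J,\tup u,\tup v,\tup d)$ for all
$\tup u,\tup v$. So \eqref{eq:bad} remains true when $\tup a'_J$ is replaced by
$\tup a_J$. We can then move the variables $\tup x_J$ into the third block,
contrary to the choice of $g$.
\end{proof}

\begin{df}
For $\alg C\in\calV$ and $a,b\in C$, let $\theta_{ab}$ be the equivalence relation
on $C$ generated by the pairs $(u,h_H(u,a,b))$, where $H$ is an action and
$e_H(u)=u$.
\end{df}

\begin{lm} \label{lm:theta}
\leavevmode
\begin{enumerate}
\item $\theta_{ab}=\theta_{ba}$ is a congruence contained in $\Cg(a,b)$, and the
class of $u$ is contained in $\Sg(u,a,b)$.
\item There is an integer $K$ such that
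$\bigcap_{i<j}\theta_{a_ia_j}=0$ for all $\alg C\in\calV$ and
$a_1,\dots,a_K\in C$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The set of generating pairs is closed under unary polynomials by
Corollary~\ref{cor:translatable}(2), used once as stated and once with $a=b$. It
is contained in $\Cg(a,b)$ since $h_H(u,a,a)=e_H(u)$. If $e_H(u)=u$ and
$v=h_H(u,a,b)$, then $e_H(v)=v$ and $u=h_H(v,b,a)$. The remaining assertions
follow.

(2) There are finitely many actions, and the $3$-generated members of $\calV$
have bounded size. So by (1) the relation $(u,v)\in\theta_{ab}$ is defined
throughout $\calV$ by a single quantifier-free formula. If no $K$ worked,
compactness would give a member of $\calV$ with elements $u\neq v$ and $a_i$
$(i<\kappa)$ such that $(u,v)\in\theta_{a_ia_j}\leq\Cg(a_i,a_j)$ for all
$i\neq j$. This contradicts Lemma~\ref{lm:rs}.
\end{proof}

\begin{thm} \label{thm:bound}
A finitely generated, residually small, weakly abelian variety has a finite
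residual bound.
\end{thm}

\begin{proof}
Let $\alg S\in\calV$ be SI, and let $0,1$ be distinct elements related by its
monolith. In this proof ``bounded'' means bounded independently of $\alg S$.

Choose $Z\subseteq S$ maximal such that $\theta_{zz'}\neq0$ for all distinct
$z,z'\in Z$. Then $|Z|<K$ by Lemma~\ref{lm:theta}(2). For each $a\in S$ there is
$\bar a\in Z$ with $\theta_{a\bar a}=0$. This means that, for every action $H$,
\begin{equation} \label{eq:bar}
h_H(y,a,\bar a)=h_H(y,\bar a,a)=e_H(y)\qquad\text{for all $y\in S$.}
\end{equation}
Let $\theta$ be the join of all the $\theta_{ab}$. Then $\alg S/\theta\in\calV_0$.

\begin{clm} \label{clm:small}
The $\theta$-classes have bounded size.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:small}]
By the definition of an action and \eqref{eq:bar},
\[
h_H(y,a,b)=h_H(h_H(h_H(y,a,\bar a),\bar a,\bar b),\bar b,b)=h_H(y,\bar a,\bar b).
\]
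So the $\theta$-class of $u$ lies in $\Sg(\{u\}\cup Z)$, which has at most $K$
generators.
\end{proof}

\begin{clm} \label{clm:params}
Every unary polynomial of $\alg S$ can be written using parameters from $Z$ and
at most $k$ others.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:params}]
By \eqref{eq:translatable} and \eqref{eq:bar}, a parameter $a$ in a translatable
position can be replaced by $\bar a$. Now use
Corollary~\ref{cor:translatable}(1).
\end{proof}

So there is a finite list of terms $t(x,\tup y)$ of arity $1+K+k$, independent of
$\alg S$, whose instances include all unary polynomials of $\alg S$. For $t$ in
this list, put
\[
L_t(\tup c)=\{a\in S: t(a,\tup c)=1\}.
\]
If $a\neq b$, then $\Cg(a,b)$ relates $1$ to $0$, so some unary polynomial sends
exactly one of $a,b$ to $1$. Thus the sets $L_t(\tup c)$ separate the points of
$S$. It suffices to bound their number for each fixed $t$.

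By weak abelianness, two of these sets that meet are equal. Suppose that
$L_t(\tup c_1),\dots,L_t(\tup c_r)$ are distinct and nonempty, and choose
$a_i\in L_t(\tup c_i)$. For $i\neq j$ the element $t(a_i,\tup c_j)$ is different
from $1$. It is $\theta$-related to $1$ by Lemma~\ref{lm:rect}. By
Claim~\ref{clm:small} and Ramsey's theorem, if $r$ exceeds a certain bound then
there are $i<j<l$ with
\[
t(a_i,\tup c_j)=t(a_i,\tup c_l)=t(a_j,\tup c_l).
\]
Weak abelianness makes this common value equal to $t(a_j,\tup c_j)=1$, a
contradiction.
\end{proof}

\begin{thm} \label{thm:basis}
A finitely generated, residually small, weakly abelian variety of finite
signature is finitely based.
\end{thm}

\begin{proof}
Let $\calV^{(n)}$ be the variety defined by the $n$-variable identities of
$\calV$. It is finitely based by Birkhoff's theorem \cite[Section V.4]{bs}. Its
members are the algebras whose $n$-generated subalgebras lie in $\calV$. So it
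satisfies every universal sentence in at most $n$ variables that holds in
$\calV$.

Let $\beta$ be the bound obtained in the proof of Theorem~\ref{thm:bound}. We
check that, for large $n$, the same proof applies to an SI algebra
$\alg S\in\calV^{(n)}$. Terms of unbounded arity were used in only two places.

The first is the proof that $\theta_{ab}$ is a congruence. There it is enough to
apply Corollary~\ref{cor:translatable}(2) to each argument of each basic
operation. The second is Claim~\ref{clm:params}, which we prove instead by
induction on terms. An $r$-ary basic operation, applied to polynomials of the
stated form, gives a polynomial with at most $rk$ parameters outside $Z$. All but
$k$ of these can be replaced by members of $Z$, using instances of
\eqref{eq:translatable} in at most $rk+K+2$ variables.

The rest of the proof uses the following facts:
\begin{itemize}
\item finitely many identities for the terms $h_H$ and $e_H$;
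\item the universal sentence of Lemma~\ref{lm:theta}(2);
\item the identities of $\calV$ in at most $1+K+k$ variables;
\item weak abelianness in $\alg S$, and Lemma~\ref{lm:rect} in $\alg S/\theta$,
for a fixed finite list of terms.
\end{itemize}
All of these are available for large $n$. For the last one, note that the
$n$-generated subalgebras of $\alg S/\theta$ lie in $\calV_0$. So $|S|\leq\beta$.
If also $n\geq\beta$, then $\alg S\in\calV$, and hence $\calV^{(n)}=\calV$.
\end{proof}

Combining Lemma~\ref{lm:twin} with Theorems~\ref{thm:kk}, \ref{thm:bound}
and~\ref{thm:basis} gives our first main result.

\begin{cor} \label{cor:main}
Let $\alg A$ be a finite nilpotent algebra, or more generally a finite algebra
satisfying the twin condition. If $\HSP(\alg A)$ is residually small, then it has
a finite residual bound. If in addition the signature is finite, then $\alg A$ is
finitely based.
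\end{cor}

\section{A strongly solvable counterexample} \label{sec:example}

We now show that ``nilpotent'' cannot be weakened to ``solvable.'' We take two
ideas from McKenzie's constructions \cite{mckenzie}: the large SI algebras are
long paths, and extra operations prevent them from branching. The work done there
by a semilattice operation is done here by commuting idempotent unary
polynomials.

\begin{df} \label{df:example}
Let $Y=\{\bot,0,1\}$, $X=\{(0,0),(0,1),(1,0)\}$ and $A=X\cup Y$. Write
$x=(x^-,x^+)$ for $x\in X$. For $\eps\in\{-,+\}$ and $x,x'\in A$, define
\[
\rho^\eps_{x,x'}(y)=
\begin{cases}
y&\text{if $x,x'\in X$ and $y=x^\eps=(x')^\eps$,}\\
\bot&\text{otherwise.}
\end{cases}
\]
Let $\theta$ be the equivalence relation on $A$ whose only nontrivial class is
$Y$. The algebra $\alg A$ has the following six operations, where
$\eps\in\{-,+\}$:
\begin{align*}
\opm_\eps(y,x)&=
\begin{cases}
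x^\eps&\text{if $x\in X$ and $y=x^{-\eps}$,}\\
\bot&\text{otherwise,}
\end{cases}\\
\opc_\eps(y,y',x,x')&=
\begin{cases}
\rho^\eps_{x,x'}(y)&\text{if $x=x'$,}\\
\rho^\eps_{x,x'}(y')&\text{if $x\neq x'$,}
\end{cases}\\
\opd_\eps(y,y',x,x',z,z')&=
\begin{cases}
\bot&\text{if $x=x'$,}\\
\rho^\eps_{x,x'}(y)&\text{if $x\neq x'$ and $(z,z')\in\theta$,}\\
\rho^\eps_{x,x'}(y')&\text{if $x\neq x'$ and $(z,z')\notin\theta$.}
\end{cases}
\end{align*}
We call $x,x',z,z'$ the \emph{control} arguments.
\end{df}

\begin{thm} \label{thm:example}
The algebra $\alg A$ of Definition~\ref{df:example} has the following properties.
\begin{enumerate}
\item $\alg A$ is strongly solvable, so $\HSP(\alg A)$ has type set $\{\tup 1\}$.
\item $\HSP(\alg A)$ has an infinite SI member and arbitrarily large finite ones.
\item Every SI member of $\HSP(\alg A)$ has at most $2^{\aleph_0}$ elements.
\end{enumerate}
\end{thm}

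\begin{proof}
(1) Every basic operation takes values in $Y$. So $\theta$ is a congruence and
the basic operations of $\alg A/\theta$ are constant. A basic operation depends
on its control arguments only modulo $\theta$, and once they are fixed it depends
on at most one other argument. By induction, every term operation depends on at
most one variable on each product of $\theta$-classes. Thus $\theta$ and
$\alg A/\theta$ are strongly abelian. The statement about the type set follows
from \cite[Chapter 7]{tct}.

(2) Let $I$ be $\mathbb Z$, or $\mathbb Z_n$ with $n\geq3$. For $k\in I$, let
$q_k\in\{0,1\}^I$ be the characteristic function of $\{k\}$, and define
$x_k\in X^I$ by $x_k(i)=(q_k(i),q_{k+1}(i))$. Let $O$ be the set of members of
$Y^I$ with at least one entry $\bot$. Put $B=O\cup\{q_k,x_k:k\in I\}$. The only
applications of basic operations to elements of $B$ with values outside $O$ are
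\begin{align*}
\opm_+(q_k,x_k)&=q_{k+1},&\opc_+(q_{k+1},y',x_k,x_k)&=q_{k+1},\\
\opm_-(q_{k+1},x_k)&=q_k,&\opc_-(q_k,y',x_k,x_k)&=q_k,
\end{align*}
with $y'$ arbitrary. So $B$ is a subuniverse of $\alg A^I$, and collapsing $O$ to
a point is a congruence.

Of any two distinct elements of the quotient, one is some $q_k$ or $x_k$. The
polynomial $\opm_+(-,x_k)$ or $\opm_+(q_k,-)$ sends the two elements to $q_{k+1}$
and $O$. Further applications of $\opm_\pm$ send these to $q_0$ and $O$. So the
quotient is SI. It has $2|I|+1$ elements.

(3) Suppose $\alg B\leq\alg A^I$ and $\alg B/\delta$ is SI. Choose $u,v\in B$
whose $\delta$-classes are distinct and related by the monolith. The constant
tuple $\bot$ lies in $B$, since it equals $\opm_+(u,u)$.

A \emph{test} is the identity map of $A$, the constant map $\bot$, or a map that
fixes one of $0,1$ and sends everything else to $\bot$. The four tests form a
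monoid of commuting idempotents, all of which fix $\bot$. A unary or binary
polynomial of $\alg B$ is a \emph{selector} if, at each coordinate, it applies a
test to one of its arguments. The test and the argument may depend on the
coordinate. For example, $\opc_\eps$ and $\opd_\eps$ are selectors once their
control arguments are fixed.

Unary selectors are idempotent, are closed under composition, and commute with
all selectors. For a binary selector $t$, define unary selectors by
$t_0(y)=t(y,y)$, $t_1(y)=t(y,\bot)$ and $t_2(y)=t(\bot,y)$. Checking
coordinatewise, we have
\begin{equation} \label{eq:sel}
\begin{gathered}
t(y,y')=t(t_1y,t_2y')=t_0t(y,y'),\\
t_1t(y,y')=t_1y,\qquad t_2t(y,y')=t_2y'.
\end{gathered}
\end{equation}

Call $Q\subseteq B$ \emph{prime} if it is a nonempty union of $\delta$-classes,
$\bot\notin Q$, and for each binary selector $t$ the set $t^{-1}(Q)$ is
$\varnothing$, $Q\times B$ or $B\times Q$. For a unary selector $f$, the set
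$f^{-1}(Q)$ is then $\varnothing$ or $Q$. In the latter case we say that $f$
\emph{keeps} $Q$. Note that if $t_0$ keeps $Q$, then so does $t_1$ or $t_2$.

\begin{clm} \label{clm:prime}
Some prime set $Q_0$ contains exactly one of $u,v$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:prime}]
By Zorn's lemma there is a maximal monoid $\calF$ of unary selectors such that
$(fu,fv)\notin\delta$ for all $f\in\calF$. Write $y\simeq y'$ if
$(fy,fy')\in\delta$ for some $f\in\calF$. This is an equivalence relation which
contains $\delta$ and is preserved by selectors, and $u\not\simeq v$. If
$f\in\calF$, then $fy\simeq y$ for all $y$. If $f$ is a unary selector outside
$\calF$, then $fu\simeq fv$ by maximality.

Suppose that $u\simeq fy$ and $v\simeq f'y'$ for some unary selectors
$f,f'\notin\calF$. Then $u\simeq fu\simeq fv$ and $v\simeq f'v\simeq f'u$. So
\[
u\simeq fv\simeq ff'u=f'fu\simeq f'u\simeq v,
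\]
which is false. We may therefore assume that the $\simeq$-class $Q_0$ of $u$
contains no value of a unary selector outside $\calF$. In particular
$\bot\notin Q_0$.

Let $t$ be a binary selector. If $t_1\in\calF$, then $t(y,y')\simeq y$ by
\eqref{eq:sel}, so $t^{-1}(Q_0)=Q_0\times B$. The case $t_2\in\calF$ is similar.
Otherwise $t_0u=t(t_1u,t_2u)\simeq t(t_1v,t_2v)=t_0v$. Then $t_0\notin\calF$, so
$t=t_0t$ takes no value in $Q_0$.
\end{proof}

A \emph{move} is a polynomial $g=\opm_\eps(-,x)$ with $x\in B$. The
\emph{support} of a unary selector is the set of coordinates at which it is not
constant. For a prime set $Q$, let $\calD(Q)$ consist of the subsets of $I$ that
contain the support of some unary selector keeping $Q$. This is a proper filter
on $I$. Two elements of $B$ that agree on a member of $\calD(Q)$ are both in $Q$
or both outside $Q$.

\begin{clm} \label{clm:move}
If $Q$ is prime, $g$ is a move, and $Q'=g^{-1}(Q)$ is nonempty, then $Q'$ is prime
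and $\calD(Q')=\calD(Q)$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:move}]
Let $g=\opm_\eps(-,x)$ and $g^*=\opm_{-\eps}(-,x)$. Then $g^*g$ and $gg^*$ are
selectors, and $gg^*g=g$. For a binary selector $t$, the polynomial
$t^g(y,y')=gt(g^*y,g^*y')$ is a selector satisfying $gt(y,y')=t^g(gy,gy')$. As
$g(\bot)=\bot$, it follows that $Q'$ is prime.

Let $y\in Q'$. If $f$ keeps $Q'$, then $gfg^*(gy)=gfy\in Q$, so $gfg^*$ keeps
$Q$. If $f$ keeps $Q$, then $g(g^*fgy)=fgy\in Q$, so $g^*fg$ keeps $Q'$. The
selectors $gfg^*$ and $g^*fg$ have supports contained in that of $f$. Hence the
two filters are equal.
\end{proof}

Let $\calQ$ be the least family of sets that contains $Q_0$ and is closed under
nonempty preimages under moves. Its members are prime and have the same filter
$\calD$. Write $a\sim b$ if $\{i:(a_i,b_i)\in\theta\}\in\calD$. Replacing a
control argument by a $\sim$-equivalent one does not affect whether the output
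lies in a given $Q\in\calQ$.

Say that $x\in B$ is \emph{$\eps$-attached} to $Q$ if the unary selector
$y\mapsto\opc_\eps(y,y,x,x)$ keeps $Q$. This selector fixes every value of
$\opm_\eps(-,x)$, $\opc_\eps(-,-,x,x')$ and $\opc_\eps(-,-,x',x)$. So none of these
values lies in $Q$ unless $x$ is $\eps$-attached to $Q$.

\medskip
\noindent\textsc{Case 1}: Some value of $\opd_+$ or $\opd_-$ lies in some
$Q\in\calQ$.

Fix the $\eps,x,x'$ giving this value, and let $t=\opd_\eps(-,-,x,x',z,z')$ for
arbitrary $z,z'\in B$. The selector $t_0$ does not depend on $z,z'$. By
\eqref{eq:sel} it fixes the given value, so it keeps $Q$. Hence $t_1$ or $t_2$
keeps $Q$. Thus $\calD$ contains either $\{i:(z_i,z'_i)\in\theta\}$ or its
complement. Since $\theta$ has four classes and $\calD$ is proper, $\sim$ has at
most four classes.

\medskip
\noindent\textsc{Case 2}: No value of $\opd_+$ or $\opd_-$ lies in any
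$Q\in\calQ$.

Suppose $x$ and $x'$ are both $\eps$-attached to $Q\in\calQ$, and let
$t=\opc_\eps(-,-,x,x')$. Then $t_0$ is the composite of the two selectors
witnessing attachment, so it keeps $Q$. The selector
$t_2(y)=\opd_\eps(y,y,x,x',x,x)$ does not keep $Q$. Hence $t_1$ does. As $x$ and
$x'$ agree on the support of $t_1$, we get $x\sim x'$.

\medskip
In both cases the elements attached to a given $Q\in\calQ$ lie in finitely many
$\sim$-classes. So $Q$ has only finitely many nonempty preimages under moves, and
$\calQ$ is countable. Call $x$ \emph{relevant} if it is attached to some member
of $\calQ$. The relevant elements form a union of countably many $\sim$-classes.

Define $a\equiv b$ to mean that
\begin{itemize}
\item $a$ and $b$ belong to the same members of $\calQ$, and
\item either $a\sim b$, or we are in Case 2 and neither $a$ nor $b$ is relevant.
\end{itemize}
This is an equivalence relation with at most $2^{\aleph_0}$ classes.

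To see that it is a congruence, change one argument of a basic operation from $a$
to $b$, where $a\equiv b$. Both outputs lie in $Y^I$, so they are
$\sim$-equivalent. Let $Q\in\calQ$. If the argument is $y$ or $y'$, then the set
of its values that put the output in $Q$ is $\varnothing$, $B$ or a member of
$\calQ$. If it is a control argument and $a\sim b$, then membership in $Q$ is
unaffected, as noted above. In the remaining situation we are in Case 2 and $a,b$
are not relevant, so neither output lies in $Q$. Thus the outputs are always
$\equiv$-related.

Finally, $Q_0$ is a union of $\equiv$-classes and a union of $\delta$-classes. So
the join of these two congruences does not contain $(u,v)$, and therefore equals
$\delta$. Hence $|B/\delta|\leq2^{\aleph_0}$.
\end{proof}

\begin{cor}
The RS conjecture fails for finite solvable algebras of finite signature. In
particular, it fails for finitely generated varieties omitting type~$\tup 5$.
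\end{cor}

\begin{thebibliography}{99}

\bibitem{bb}
J.~T. Baldwin and J.~Berman, \emph{The number of subdirectly irreducible algebras
in a variety}, Algebra Universalis, 5 (1975), pp.~379--389.

\bibitem{bs}
S.~Burris and H.~P. Sankappanavar, \emph{A Course in Universal Algebra},
Springer, 1981.

\bibitem{fm}
R.~Freese and R.~McKenzie, \emph{Residually small varieties with modular
congruence lattices}, Trans. Amer. Math. Soc., 264 (1981), pp.~419--430.

\bibitem{tct}
D.~Hobby and R.~McKenzie, \emph{The Structure of Finite Algebras}, Contemporary
Mathematics 76, Amer. Math. Soc., 1988.

\bibitem{order}
K.~A. Kearnes, \emph{An order-theoretic property of the commutator}, Internat. J.
Algebra Comput., 3 (1993), pp.~491--533.

\bibitem{card}
K.~A. Kearnes, \emph{Cardinality bounds for subdirectly irreducible algebras},
J. Pure Appl. Algebra, 112 (1996), pp.~293--312.

\bibitem{ham}
K.~A. Kearnes, \emph{A Hamiltonian property for nilpotent algebras}, Algebra
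Universalis, 37 (1997), pp.~403--421.

\bibitem{complexity}
K.~A. Kearnes and E.~W. Kiss, \emph{Finite algebras of finite complexity},
Discrete Math., 207 (1999), pp.~89--135.

\bibitem{kk}
K.~A. Kearnes and E.~W. Kiss, \emph{Residual smallness and weak centrality},
Internat. J. Algebra Comput., 13 (2003), pp.~35--59.

\bibitem{kkv}
K.~A. Kearnes, E.~W. Kiss, and M.~A. Valeriote, \emph{A geometric consequence of
residual smallness}, Ann. Pure Appl. Logic, 99 (1999), pp.~137--169.

\bibitem{kw}
K.~A. Kearnes and R.~Willard, \emph{Finiteness properties of locally finite
abelian varieties}, Internat. J. Algebra Comput., 9 (1999), pp.~157--168.

\bibitem{kv}
E.~W. Kiss and M.~A. Valeriote, \emph{Abelian algebras and the Hamiltonian
property}, J. Pure Appl. Algebra, 87 (1993), pp.~37--49.

\bibitem{mckenzie}
R.~McKenzie, \emph{The residual bounds of finite algebras}, Internat. J. Algebra
Comput., 6 (1996), pp.~1--28.

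\bibitem{park}
R.~E. Park, \emph{Equational Classes of Non-associative Ordered Algebras}, Ph.D.
thesis, UCLA, 1976.

\bibitem{taylor}
W.~Taylor, \emph{Residually small varieties}, Algebra Universalis, 2 (1972),
pp.~33--53.

\end{thebibliography}

\end{document}
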